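\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\mcD}{\mathcal D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Height}{\mathbf{H}}
\newcommand{\Loneloc}{L^1_{\mathrm{loc}}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cost}{cost}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[An explicit local-in-time quadratic functional]{An explicit construction of the local-in-time quadratic functional for scalar conservation laws}
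\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baitenov and Modena recently found a quadratic functional for scalar conservation laws that depends only on the current profile and controls the change of wavefront speed. We give a short proof of their theorem, with the same constants. Their optimization over sequences of mergers is replaced by the double integral of an explicit weight, which measures the margin in Oleinik's entropy condition. The quadratic bound and persistency can be read off the weight, and cancellations are handled by an affine change of variable. We also prove, for scalar equations, the additional properties that they defer to their paper on systems.
\end{abstract}

\maketitle

\section{Introduction}

We study the scalar conservation law
\begin{equation}\label{eq:cl}
u_t+f(u)_x=0,\qquad u\colon[0,+\infty)\times\R\to\overline\Omega,
\end{equation}
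where $\Omega\subseteq\R$ is an open interval and $f\colon\overline\Omega\to\R$ has a Lipschitz derivative. The flux need not be convex. Let $S_t$ be the semigroup of entropy solutions~\cite{Kruzhkov} on $\mcD=\BV(\R;\overline\Omega)$. Our purpose is to give a simple proof of the following result of Baitenov and Modena~\cite{BaitMod1}. Its precise form is given in Theorems~\ref{thm:bound}--\ref{thm:further}.

\begin{mainthm}
There exists a functional $\Upsilon\colon\mcD\to\R_{\ge0}$ with the following properties.
\begin{enumerate}[(i)]
\item \underline{Quadratic bound}: $\Upsilon(u)\le\frac14\|f''\|_{L^\infty}\TV(u)^2$.
\item \underline{Interaction estimate}: when two wavefronts interact, $\Upsilon$ drops by at least half of their change of speed.
\item \underline{Persistency}: for piecewise constant $u$ with uniformly separated jumps, $\Upsilon(S_tu)$ is constant for small $t\ge0$.
\item \underline{Additional properties}: $\Upsilon$ is recovered from crops and from Riemann cuts, does not increase under Riemann cuts or along $S_t$, is lower semicontinuous, is stable under perturbations of the states, and is invariant under reparametrizations of $x$.
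\end{enumerate}
\end{mainthm}

Points (i)--(iii) are what is proved in~\cite{BaitMod1}. Point (iv) is stated there and proved in~\cite{BaitMod2}, where the whole theorem is also extended to systems. We prove all four points for~\eqref{eq:cl}. Systems are not considered here.

\subsection{Interaction functionals and the change of speed}

Following Glimm~\cite{Glimm}, one bounds the total effect of the interactions in an approximate solution by exhibiting a functional whose decrease pays for each of them. For a convex flux, Glimm's quadratic potential pays for the change of speed. For a general flux, a cancellation can split a shock into pieces which later merge again, so the same two waves may interact many times. The functional of Bianchini and Bressan~\cite{BB} copes with this, but it is cubic.

A quadratic bound on the total change of speed was proved by Bianchini and Modena~\cite{BM-scalar,BM-CMP}; see also~\cite{AM,M-Forward}. They attach to each pair of waves a weight, namely a difference of speeds divided by a length. These weights depend on the past of the solution, or on its future in~\cite{M-Forward}.

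Baitenov and Modena removed this dependence. They subtract from a multiple of $\TV(u)^2$ a \emph{cost} for each jump, defined as a supremum over all ways of assembling the jump by successive mergers. Each property of the cost must then be checked on arbitrary sequences of mergers. The quadratic bound uses a kernel estimate and a telescopic sum \cite[Props.~3.1, 3.5]{BaitMod1}. The estimate for cancellations uses an induction on the number of mergers and the convexity of a difference of two convex envelopes \cite[Prop.~3.8, Lemma~3.9]{BaitMod1}. Persistency is obtained by projecting sequences of mergers onto the individual shocks \cite[Prop.~3.11]{BaitMod1}.

\subsection{What does an explicit weight simplify?}

We keep the shape of their functional, but use no sequences of mergers. To two states $p<q$ in a jump we assign the largest margin with which a shock inside that jump, containing both states, satisfies Oleinik's condition~\cite{Oleinik}. The jump is charged the integral of this weight over all pairs.

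The weight lies between $0$ and $\frac12\|f''\|_{L^\infty}$, which gives (i). It only sees admissible shocks, which gives (iii). Point (ii) follows from the layer cake formula for waves of the same sign, and from a change of variable for waves of opposite signs.

The idea of weighting pairs comes from~\cite{BM-scalar}. Our particular weight was suggested by \cite[Theorem~A.1]{BaitMod1}, which expresses the cost through the convex envelopes of $f(y)+\kappa y^2$. That formula is obtained there by a long approximation argument and plays no role in the proof of the Main Theorem. The variation of $\kappa$ in Prop.~\ref{prop:height} adapts \cite[Lemma~A.7]{BaitMod1}. The new points are the description by Oleinik margins and the change of variable in Prop.~\ref{prop:mono}, which together let the integral serve as the definition. No result of~\cite{BaitMod1,BaitMod2} is used in our proofs.

\subsection{Structure of the paper and notations}

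Section~\ref{s:def} contains the definitions and the precise statements. Section~\ref{s:weight} establishes three properties of the weight, from which (i)--(iii) are deduced in Section~\ref{s:main}. Point (iv) is proved in Section~\ref{s:further}. Appendix~\ref{s:cost}, which the Main Theorem does not need, shows that our functional equals that of~\cite{BaitMod1}.

Elements of $\mcD$ are taken right continuous, $u(x\pm)$ are their one-sided limits, and $u_x$ is the derivative measure. We write $t^+=\max\{t,0\}$ and
\[
L=\tfrac12\|f''\|_{L^\infty},\qquad f_\kappa(y)=f(y)+\kappa y^2 .
\]
The lower convex envelope of a continuous function $g$ on $[a,c]$ is denoted by $\conv_{[a,c]}g$, and
\[
\Height_g(a,b,c)=g(b)-(\conv_{[a,c]}g)(b),\qquad a\le b\le c.
\]
The envelope lies below every chord of $g$. On each component $(l,r)$ of the open set $\{g>\conv_{[a,c]}g\}$, it equals the chord of $g$ over $[l,r]$.

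\section{Definition of \texorpdfstring{$\Upsilon$}{Upsilon} and precise statements}\label{s:def}

\subsection{Definition of the weight}

The Rankine--Hugoniot speed
\[
\sigma(y,z)=\frac{f(z)-f(y)}{z-y}=\int_0^1f'\big((1-t)y+tz\big)\,dt
\]
is symmetric and $L$-Lipschitz in each variable. For $l<y<r$ and $\kappa\in\R$, a direct computation shows that the signed height of $f_\kappa(y)$ above the chord of $f_\kappa$ over $[l,r]$ is
\begin{equation}\label{eq:chord}
(y-l)(r-y)\left(\frac{\sigma(l,y)-\sigma(y,r)}{r-l}-\kappa\right).
\end{equation}

\begin{definition}
The \emph{margin} of an interval $[l,r]\subseteq\overline\Omega$, $l<r$, is
\[
\mu(l,r)=\inf_{l<y<r}\frac{\big(\sigma(l,y)-\sigma(y,r)\big)^+}{r-l}.
\]
For $a\le c$ in $\overline\Omega$, let $T(a,c)=\{(p,q)\colon a\le p<q\le c\}$. The \emph{weight} on $T(a,c)$ and its integral are
\[
w_{a,c}(p,q)=\sup_{[p,q]\subseteq[l,r]\subseteq[a,c]}\mu(l,r),
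\qquad
C_f(a,c)=\iint_{T(a,c)}w_{a,c}.
\]
For downward jumps we put $C_f(c,a)=C_{-f}(a,c)$.
\end{definition}

Writing $y=(1-t)l+tr$ shows that $(r-l)\mu(l,r)$ is an infimum of uniformly Lipschitz functions of $(l,r)$. Hence $\mu$ and $w_{a,c}$ are continuous.

Since $\sigma(l,y)-\sigma(r,y)\le L(r-l)$, both $\mu$ and $w_{a,c}$ take values in $[0,L]$. Thus, for jumps of either sign,
\begin{equation}\label{eq:CD}
C_f(a,c)\ge0,\qquad D_f(a,c):=\tfrac L2(c-a)^2-C_f(a,c)\ge0 .
\end{equation}

\subsection{Definition of the functional}

\begin{definition}
For $u\in\mcD$ we set
\begin{equation}\label{eq:U1}
\Upsilon(u)=\frac L2\TV(u)^2-\sum_xC_f\big(u(x-),u(x+)\big),
\end{equation}
the sum being taken over the jumps of $u$.
\end{definition}

Equivalently,
\begin{equation}\label{eq:U2}
\Upsilon(u)=L\,Q(u)+\sum_xD_f\big(u(x-),u(x+)\big),
\end{equation}
where $Q$ is Glimm's potential taken over all pairs of distinct positions:
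\[
Q(u)=\frac12\Big(\TV(u)^2-\sum_x|u(x+)-u(x-)|^2\Big)\ge0 .
\]

\subsection{Quadratic bound, interaction estimate and persistency}

The next three statements correspond to \cite[Theorems~2.8--2.10]{BaitMod1}.

\begin{theorem}[Quadratic bound]\label{thm:bound}
Every $u\in\mcD$ satisfies
\[
0\le\Upsilon(u)\le\tfrac14\|f''\|_{L^\infty}\TV(u)^2 .
\]
\end{theorem}

Given states $u^L,u^M,u^R$, let $a\le b\le c$ be their increasing rearrangement. Let $g=f$ if $u^L\le u^R$, and $g=-f$ otherwise. The \emph{change of speed} is
\[
\Delta\sigma(u^L,u^M,u^R)=
\begin{cases}
2\Height_g(a,b,c)&\text{if $u^M$ lies between $u^L$ and $u^R$,}\\
\Height_g(a,b,c)&\text{otherwise.}
\end{cases}
\]
This covers the six cases of the definition in~\cite{BaitMod1}. It is the $L^1$ distance between the speeds of the surviving waves before and after the interaction.

\begin{theorem}[Interaction estimate]\label{thm:int}
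Let $u,\hat u\in\mcD$ agree outside an open interval $I$. Suppose that on $I$ they are step functions, with successive values $u^L,u^M,u^R$ for $u$ and $u^L,u^R$ for $\hat u$ (not necessarily distinct). Then
\[
\Upsilon(u)-\Upsilon(\hat u)\ge\tfrac12\Delta\sigma(u^L,u^M,u^R).
\]
\end{theorem}

\begin{theorem}[Persistency]\label{thm:pers}
Let $u\in\mcD$ be piecewise constant, with jumps at mutual distance at least $d>0$. Then $\Upsilon(S_tu)=\Upsilon(u)$ for
\[
0\le t<t_0:=\frac{d}{\osc_{[\inf u,\sup u]}f'}\in(0,+\infty].
\]
\end{theorem}

\subsection{Additional properties}

Let $u\in\mcD$ and let $I$ be a nonempty interval. The \emph{crop} of $u$ to $I$ is the map which equals $u$ on $I$ and has derivative $u_x|_I$. Given a partition of $I$ into intervals $I_1,\dots,I_m$ and points $x_i\in I_i$, the corresponding \emph{Riemann cut} of $u$ on $I$ is the map with limit $u(-\infty)$ at $-\infty$ and derivative
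\[
u_x|_{\R\setminus I}+\sum_{i=1}^mu_x(I_i)\,\delta_{x_i}.
\]
The following statement corresponds to \cite[Theorem~2.13]{BaitMod1}.

\begin{theorem}\label{thm:further}
Let $u\in\mcD$.
\begin{enumerate}[(a)]
\item If $\Theta\subseteq\R$ is unbounded above and below, then $\Upsilon(u)$ is the supremum of $\Upsilon$ over the crops of $u$ to intervals with endpoints in $\Theta$.
\item If $\Theta$ is a dense subset of an interval $I$, then $\Upsilon(u)$ is the supremum of $\Upsilon$ over the Riemann cuts of $u$ on $I$ for which all $I_i$ have endpoints in $\Theta\cup\{\inf I,\sup I\}$.
\item Every Riemann cut $v$ of $u$ satisfies $\Upsilon(v)\le\Upsilon(u)$.
\item The function $t\mapsto\Upsilon(S_tu)$ is non-increasing.
\item If $u_n\in\mcD$ converge to $u$ in $\Loneloc$, then $\Upsilon(u)\le\liminf_n\Upsilon(u_n)$.
\item If $\Phi\colon\overline\Omega\to\overline\Omega$ is Lipschitz and $M=\max\{\TV(u),\TV(\Phi\circ u)\}$, then
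\[
|\Upsilon(u)-\Upsilon(\Phi\circ u)|\le L(4+M)M\,\|\Phi-\id\|_{W^{1,\infty}}.
\]
\item If $\tilde u\in\mcD$ satisfies $\tilde u(-\infty)=u(-\infty)$, and $\tilde u_x$ is the pushforward of $u_x$ by a strictly increasing $\psi\colon\R\to\R$, then $\Upsilon(\tilde u)=\Upsilon(u)$.
\end{enumerate}
\end{theorem}

\section{The weight}\label{s:weight}

We consider upward jumps. Downward jumps are covered by replacing $f$ with $-f$, which does not change $L$.

\subsection{Merging two jumps}

\begin{prop}\label{prop:height}
For $a\le b\le c$,
\begin{equation}\label{eq:height}
\Height_f(a,b,c)\le\int_a^b\!\!\int_b^cw_{a,c}(p,q)\,dq\,dp .
\end{equation}
In particular,
\begin{align}
\Height_f(a,b,c)&\le L(b-a)(c-b),\label{eq:Hbound}\\
\Height_f(a,b,c)&\le C_f(a,c)-C_f(a,b)-C_f(b,c).\label{eq:super}
\end{align}
\end{prop}

\begin{proof}
Put $h(\kappa)=\Height_{f_\kappa}(a,b,c)$. Let $A(\kappa)$ be the area of the part of $(a,b)\times(b,c)$ where $w_{a,c}\ge\kappa$. We claim that
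\begin{equation}\label{eq:step}
h(\kappa)-h(\kappa+\e)\le\e A(\kappa),\qquad\kappa,\e\ge0.
\end{equation}
This is clear if $h(\kappa)=0$. Otherwise $b$ belongs to a component $(l,r)$ of the set $\{f_\kappa>\conv_{[a,c]}f_\kappa\}$. There $f_\kappa$ lies above its chord, so $\mu(l,r)\ge\kappa$ by~\eqref{eq:chord}. Hence $A(\kappa)\ge(b-l)(r-b)$. Again by~\eqref{eq:chord}, the height of $f_{\kappa+\e}(b)$ above the chord of $f_{\kappa+\e}$ over $[l,r]$ is $h(\kappa)-\e(b-l)(r-b)$. This height is at most $h(\kappa+\e)$, and~\eqref{eq:step} follows.

Since $f_L$ is convex, $h(L)=0$. We sum~\eqref{eq:step} over finer and finer partitions of $[0,L]$. As $A$ is monotone, this gives $h(0)\le\int_0^LA(\kappa)\,d\kappa$, which is~\eqref{eq:height} by the layer cake formula.

The bound $w_{a,c}\le L$ gives~\eqref{eq:Hbound}. For~\eqref{eq:super}, split $T(a,c)$, up to a null set, into $T(a,b)$, $T(b,c)$ and $(a,b)\times(b,c)$. On the two triangles, $w_{a,c}\ge w_{a,b}$ and $w_{a,c}\ge w_{b,c}$ by definition.
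\end{proof}

\subsection{Shortening a jump}

\begin{prop}\label{prop:mono}
For $a\le b\le c$, both $D_f(a,b)$ and $D_f(b,c)$ are at most $D_f(a,c)$.
\end{prop}

\begin{proof}
Consider the nonnegative quantity
\[
\lambda(l,r)=(r-l)\big(L-\mu(l,r)\big)=\sup_{l<y<r}\Big[L(r-l)-\big(\sigma(l,y)-\sigma(y,r)\big)^+\Big].
\]
It does not decrease when $[l,r]$ is enlarged, because $\sigma$ is $L$-Lipschitz in each variable. By definition,
\[
D_f(a,c)=\iint_{T(a,c)}(L-w_{a,c}),\qquad
L-w_{a,c}(p,q)=\inf_{[p,q]\subseteq[l,r]\subseteq[a,c]}\frac{\lambda(l,r)}{r-l}.
\]

Fix $p\in(a,b)$. Let $\varphi(y)=p+\theta(y-p)$ with $\theta=\frac{b-p}{c-p}\le1$, so that $\varphi$ maps $[p,c]$ onto $[p,b]$. If $a\le l\le p<q\le r\le c$, then
\[
\varphi(q)\le\varphi(r)\le\min\{r,b\},\qquad\varphi(r)-l\ge\theta(r-l).
\]
Therefore
\[
\theta\,\big(L-w_{a,b}(p,\varphi(q))\big)\le\theta\,\frac{\lambda(l,\varphi(r))}{\varphi(r)-l}\le\frac{\lambda(l,r)}{r-l}.
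\]
Take the infimum over $l,r$ and integrate over $q\in(p,c)$. Since $\varphi'=\theta$, the result is
\[
\int_p^b\big(L-w_{a,b}(p,q)\big)\,dq\le\int_p^c\big(L-w_{a,c}(p,q)\big)\,dq .
\]
Integrating over $p\in(a,b)$ and using $w_{a,c}\le L$, we get $D_f(a,b)\le D_f(a,c)$. The other inequality is the same statement for the reflected flux $y\mapsto f(-y)$, whose margin on $[-r,-l]$ is $\mu(l,r)$.
\end{proof}

\subsection{Resolving a jump}

\begin{prop}\label{prop:pers}
Let $a<c$, and let $[a_i,c_i]$ be the maximal nondegenerate intervals on which $\conv_{[a,c]}f$ is affine. Then $C_f(a,c)=\sum_iC_f(a_i,c_i)$.
\end{prop}

\begin{proof}
Suppose that $[l,r]\subseteq[a,c]$ and $\mu(l,r)>0$. By~\eqref{eq:chord}, on $(l,r)$ the function $f$ lies strictly above its chord, hence strictly above $\conv_{[a,c]}f$. So $[l,r]$ is contained in some $[a_i,c_i]$. It follows that $w_{a,c}=w_{a_i,c_i}$ on each of the disjoint triangles $T(a_i,c_i)$, and $w_{a,c}=0$ elsewhere.
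\end{proof}

\section{Quadratic bound, interaction estimate and persistency}\label{s:main}

\subsection{Quadratic bound}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
In view of~\eqref{eq:CD}, the upper bound follows from~\eqref{eq:U1} and the lower bound from~\eqref{eq:U2}.
\end{proof}

\subsection{Interactions}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
\emph{Same sign.} If $u^M$ lies between $u^L$ and $u^R$, then $\TV(u)=\TV(\hat u)$. By~\eqref{eq:U1}, the assertion is~\eqref{eq:super} for $f$ or for $-f$.

\emph{Opposite signs.} Let $s_1\ge s_2$ be the sizes of the incoming jumps, and let $V=\TV(u)-s_1-s_2\ge0$. The outgoing jump is the larger incoming one, shortened by $s_2$ at one end. By Prop.~\ref{prop:mono} and $D_f\ge0$, the sum in~\eqref{eq:U2} does not increase. Hence
\[
\Upsilon(u)-\Upsilon(\hat u)\ge L\big(Q(u)-Q(\hat u)\big)=L(s_1s_2+2Vs_2)\ge L(s_1-s_2)s_2 .
\]
The two gaps between the three ordered states are $s_1-s_2$ and $s_2$. By~\eqref{eq:Hbound}, the last expression is therefore at least $\Delta\sigma(u^L,u^M,u^R)$.
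\end{proof}

\subsection{Persistency}

\begin{proof}[Proof of Theorem~\ref{thm:pers}]
We recall the solution of the Riemann problem with states $a<c$ (see \cite[Section~2.2]{HR}). It is monotone, its speeds lie in $f'([a,c])$, and its jumps at any positive time are the intervals $[a_i,c_i]$ of Prop.~\ref{prop:pers}. For a downward jump the same holds with the intervals given by $-f$.

For $t<t_0$ the fans issuing from different jumps of $u$ are disjoint, and $S_tu$ is obtained by placing them side by side. So the total variation is unchanged, and by Prop.~\ref{prop:pers} so is the sum in~\eqref{eq:U1}.
\end{proof}

This completes the proof of points (i)--(iii).

\section{Additional properties of \texorpdfstring{$\Upsilon$}{Upsilon}}\label{s:further}

As is usual for Glimm-type functionals, and as in~\cite{BaitMod2}, we express $\Upsilon$ as a supremum over step functions. We first need the continuity of $C_f$.

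\begin{lemma}\label{lem:lip}
For any states $a,c,a',c'$, with $s=\max\{|c-a|,|c'-a'|\}$,
\[
|C_f(a,c)-C_f(a',c')|\le Ls\,\big(|a-a'|+|c-c'|\big).
\]
\end{lemma}

\begin{proof}
If the two jumps have the same sign and overlap, let $s_0$ be the size of their common part and $C_0$ the value of $C_f$ on it. Otherwise put $s_0=C_0=0$. In both cases $s-s_0\le|a-a'|+|c-c'|$. By~\eqref{eq:CD}, \eqref{eq:super} and Prop.~\ref{prop:mono}, the numbers $C_f(a,c)$ and $C_f(a',c')$ both lie between $C_0$ and $C_0+\frac L2(s^2-s_0^2)$. Hence they differ by at most $Ls(s-s_0)$.
\end{proof}

For a finite string of states $\mathbf v=(v_0,\dots,v_m)$, let $\Upsilon[\mathbf v]$ be the value of $\Upsilon$ on a step function with these successive values. It is continuous in $\mathbf v$ by Lemma~\ref{lem:lip}. It does not increase when an entry is deleted: use Theorem~\ref{thm:int} for an inner entry, and~\eqref{eq:U2} for the first or last one. A \emph{sample} of $u$ is a string $(u(x_0),\dots,u(x_m))$ with $x_0\le\dots\le x_m$.

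\begin{lemma}\label{lem:sample}
If $u\in\mcD$ and $\Theta$ is dense in $\R$, then $\Upsilon(u)$ is the supremum of $\Upsilon[\mathbf v]$ over the samples $\mathbf v$ of $u$ at points of $\Theta$.
\end{lemma}

\begin{proof}
Take finite sets $Z_1\subseteq Z_2\subseteq\dots\subseteq\Theta$ with dense union, where $Z_1$ is arbitrary. Let $\mathbf v_n$ be the sample on $Z_n$. The sequence $\Upsilon[\mathbf v_n]$ is non-decreasing, so it suffices to show that it tends to $\Upsilon(u)$. By right continuity, the total variation of $\mathbf v_n$ tends to $\TV(u)$.

To treat the sum in~\eqref{eq:U1}, fix $\delta>0$ and let $F$ be the finite set of points where $u$ jumps by at least $\delta$. For large $n$, these points lie in distinct cells $(x_{i-1},x_i]$ of $Z_n$. The term of the cell containing $x\in F$ tends to $C_f(u(x-),u(x+))$ by Lemma~\ref{lem:lip}.

Outside $F$, the finite measure $|u_x|$ has only atoms smaller than $\delta$. So for large $n$, the increment of $u$ over every other cell is at most $2\delta$ in absolute value. By~\eqref{eq:CD} these cells contribute at most $L\delta\TV(u)$ in total, and so do the jumps of $u$ outside $F$. We conclude by letting $\delta\to0$.
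\end{proof}

For the Lyapunov property (d), and only there, we use the convergence of Glimm's scheme for scalar equations~\cite{Glimm,Lucier}, in the following form. Let $v$ be a step function with finitely many jumps, all at dyadic points, and let $t>0$. Take $h=2^{-k}$ with $k$ large and $\tau=t/N$ with $N$ an integer, such that $2\tau\max_{[\inf v,\sup v]}|f'|<h$. Starting from $v$, repeat the following step for $n=1,\dots,N$: apply $S_\tau$, then replace the result on each cell $[jh,(j+1)h)$ by its value at $(j+\vartheta_n)h$. If the $\vartheta_n$ are independent and uniform on $(0,1)$, the expected $L^1$ distance of the outcome from $S_tv$ tends to $0$ as $h\to0$ with $h/\tau$ bounded.

\begin{proof}[Proof of Theorem~\ref{thm:further}]
(e) Pass to a subsequence which realizes the lower limit and converges to $u$ on a set $\Theta$ of full measure. Each sample $\mathbf v$ of $u$ at points of $\Theta$ is a limit of samples of the $u_n$. Hence $\Upsilon[\mathbf v]\le\liminf_n\Upsilon(u_n)$ by Lemma~\ref{lem:sample}, and the same lemma gives the claim.

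(a)--(c) Let $v$ be a crop or a Riemann cut of $u$. A sample of $v$ consists of one-sided limits of $u$, possibly at $\pm\infty$, in their natural order. It is thus a limit of samples of $u$, and $\Upsilon(v)\le\Upsilon(u)$ by Lemma~\ref{lem:sample}. This proves (c) and one inequality in (a) and (b).

The reverse inequalities follow from (e). Indeed, crops to intervals exhausting $\R$ converge to $u$ boundedly and almost everywhere. So do Riemann cuts on $I$ whose sets of division points increase to a dense subset of $I$.

(d) By the semigroup property it suffices to prove $\Upsilon(S_tu)\le\Upsilon(u)$. Consider first a dyadic step function $v$ as above. In Glimm's scheme, applying $S_\tau$ preserves $\Upsilon$ by Theorem~\ref{thm:pers}, and sampling does not increase it by Lemma~\ref{lem:sample}. Some sequence of outcomes converges to $S_tv$, so $\Upsilon(S_tv)\le\Upsilon(v)$ by (e).

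For general $u$, choose dyadic step functions $v_n\to u$ in $\Loneloc$ whose strings of values are samples of $u$. They are uniformly bounded, so $S_tv_n\to S_tu$ in $\Loneloc$ by the local $L^1$ contraction property~\cite{Kruzhkov}. Since $\Upsilon(S_tv_n)\le\Upsilon(v_n)\le\Upsilon(u)$, we conclude by (e).

(f) Let $\eta=\|\Phi-\id\|_{W^{1,\infty}}$. We have $\TV(\Phi\circ u-u)\le\eta M$, so the first terms in~\eqref{eq:U1} for $u$ and $\Phi\circ u$ differ by at most $L\eta M^2$. Every one-sided limit moves by at most $\eta$, so the sums differ by at most $4L\eta M$ by Lemma~\ref{lem:lip}.

(g) We have $\tilde u(\psi(x)\pm)=u(x\pm)$ for all $x$, and $\tilde u$ has no jumps outside $\psi(\R)$. So the sums in~\eqref{eq:U1} agree. The total variations agree too, because $u=\tilde u\circ\psi$ and a pushforward cannot increase the total variation of a measure.
\end{proof}

\appendix

\section{Comparison with the merger cost}\label{s:cost}

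The cost of~\cite{BaitMod1} can be described as follows. Subdivide $[a,c]$ in finitely many steps. At each step, split one current piece $[l,r]$ at a point $m$ and record $\Height_f(l,m,r)$. Then $\cost_f(a,c)$ is the supremum of the recorded totals. The functional of~\cite{BaitMod1} is~\eqref{eq:U1} with $\cost_f$ in place of $C_f$. The next result shows that Theorems~\ref{thm:bound}--\ref{thm:further} concern that very functional. Its proof uses a variant of the greedy rule in \cite[Lemma~A.10]{BaitMod1}.

\begin{prop}\label{prop:cost}
For $a<c$ one has $C_f(a,c)=\cost_f(a,c)$.
\end{prop}

\begin{proof}
Iterating~\eqref{eq:super} and using $C_f\ge0$ gives $\cost_f\le C_f$.

For the converse, fix a finite set $X\subset[a,c]$ containing $a$ and $c$. As long as a piece $[l,r]$ has points of $X$ in its interior, split it at one such point $m$ which minimizes $(\sigma(l,m)-\sigma(m,r))/(r-l)$. Call the minimum $\kappa$ the \emph{level} of the piece. By~\eqref{eq:chord},
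\begin{equation}\label{eq:level}
\Height_f(l,m,r)\ge\kappa^+(m-l)(r-m).
\end{equation}
Moreover, on $X\cap[l,r]$ the function $f_\kappa$ lies on or above its chord over $[l,r]$, with equality at $l,m,r$. By~\eqref{eq:chord} this has two consequences:
\begin{enumerate}[(A)]
\item the pieces $[l,m]$ and $[m,r]$, if split in turn, have level at least $\kappa$;
\item $\mu(l',r')\le\kappa^+$ whenever $l',r'\in X$ and $l\le l'<m<r'\le r$.
\end{enumerate}

Define $w^X$ like $w_{a,c}$, but using only intervals with endpoints in $X$. We claim that $w^X\le\kappa^+$ on $(l,m)\times(m,r)$. Let $(p,q)$ lie in this rectangle, and let $[l',r']\supseteq[p,q]$ with $l',r'\in X$. The first split at a point of $(l',r')$ is made in a piece containing $[l',r']$. That piece contains $p$ and $q$, so it is $[l,r]$ or an ancestor of $[l,r]$. Its level is at most $\kappa$ by (A). Applying (B) to it gives $\mu(l',r')\le\kappa^+$, as claimed.

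Up to a null set, the rectangles of all the splits cover the set $E_X$ of pairs in $T(a,c)$ separated by a point of $X$. Summing~\eqref{eq:level}, we get $\cost_f(a,c)\ge\iint_{E_X}w^X$. As the mesh of $X$ tends to zero, $\mathbf 1_{E_X}w^X\to w_{a,c}$ pointwise, since $\mu$ is continuous. Fatou's lemma completes the proof.
\end{proof}

\begin{remark}
Let $\mathcal B_\kappa$ be the family of components of $\{f_\kappa>\conv_{[a,c]}f_\kappa\}$, for $\kappa\ge0$. By~\eqref{eq:chord}, the interval $(p,q)$ lies in a member of $\mathcal B_\kappa$ if $w_{a,c}(p,q)>\kappa$, and only if $w_{a,c}(p,q)\ge\kappa$. The layer cake formula and Prop.~\ref{prop:cost} then give
\[
\cost_f(a,c)=\frac12\int_0^{+\infty}\sum_{B\in\mathcal B_\kappa}|B|^2\,d\kappa .
\]
This recovers \cite[Theorem~A.1]{BaitMod1} for fluxes with Lipschitz derivative.
\end{remark}

\end{document}
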